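\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Certification when quality and value are private]{Selling Certification and Attention When Quality and Value Are Both Private}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Isaac, Deb and Mitchell (2025) derive a platform's optimal mechanism for selling views and certificates when it observes content quality and all bad providers have the same known value. We remove both assumptions. Providers privately know their quality and their value, the two may be arbitrarily correlated, and the platform may verify quality fully, partly or not at all. Optimal mechanisms exist and are characterized by a virtual value and a schedule of prices for credibility. In each of them, views and certificates both rise with value among otherwise identical providers. When quality is observed and some providers are excluded, we also find the exact condition on values under which enforcing accurate certification can never raise engagement. Convex marginal revenue is sufficient.
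\end{abstract}

\maketitle

\section{Introduction}

A platform that sells reach and badges knows little about its customers. Its classifiers make mistakes, providers of spam try to look like providers of news, and spammers differ in what they would pay for an audience. Predictions about paid certification are more useful for policy if they survive these frictions.

\citet{bdm}, henceforth BDM, study a monopoly platform that chooses how often each provider's content is shown and which certificate it carries. Their main result (their Proposition 4) constructs an optimal mechanism in two steps. The platform first picks, for each good provider, the certificate that maximizes its return per view. It then equates that return with the marginal cost of targeting. Both instruments turn out to be nondecreasing in the provider's value. The result assumes that the platform observes who is good and who is bad, that all bad providers have the same known value, and that the values of good providers are regularly distributed. BDM point out that ironing removes the third assumption. They adopt the second to avoid multidimensional private information.

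In this paper, we remove all three. A provider has one of finitely many quality levels and a private value for attention, with any joint distribution on a bounded set. The platform may observe quality, observe a noisy signal of it, or observe nothing, and some providers may be able to impersonate others.

Theorem \ref{thm:main} shows that the two-step rule still describes every optimal mechanism once credibility is given a price. A provider whose content is better than its certificate supplies credibility to that certificate, and a provider whose content is worse uses credibility up. The platform acts as if it credited the former and debited the latter. In BDM, the price is fixed by a perfectly elastic demand from bad providers. In general it solves a convex program, together with a virtual value that accounts for information rents.

Theorem \ref{thm:shape} shows that monotonicity also survives. Among providers who differ only in value, those with higher values receive more views and better certificates. This holds for bad providers as well as good ones, in every optimal mechanism, and without any assumption on the curvature of attention. The reason is that the cheapest way to deliver more attention uses more of both instruments, whichever incentive constraints bind. One feature of BDM's solution is lost: the platform may need to show the same provider's content under several certificates. This can happen only where providers are bunched, and we give an example in which it cannot be avoided.

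We then turn to regulation. BDM show that enforcing perfect certification can raise or lower engagement, depending on the distribution of values. Theorem \ref{thm:welfare} identifies the property of the distribution that matters. Suppose that quality is observed and that the platform excludes some providers of each quality. If marginal revenue is convex, the regulation cannot raise engagement, whatever the attention function, the costs and the values of bad providers. A slightly weaker condition is necessary and sufficient for this conclusion.

After reviewing the literature, we present the model and two benchmarks. We then derive the optimal mechanism, illustrate it with linear attention, and compare it with perfect certification. An extension solves BDM's model in closed form when bad providers can impersonate good ones. Proofs omitted from the text are in the appendix.

\subsection{Related Literature}

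Our problem combines screening with information design, and we borrow from work on each.

\subsubsection{Certification with Fixed Traffic}

After BDM, the closest paper is \citet{rayo}. Their sender pools prospects drawn from a fixed distribution, mostly with linear attention. They show that pooled prospects lie on a line and that signals are ordered, and they use virtual values to treat an advertiser with private profit and observable quality. Theorem \ref{thm:shape} builds on this logic. \citet{kolotilin}, \citet{dk} and \citet{kcw} develop duality for persuasion with a fixed prior. Our price of credibility is the multiplier on the obedience constraint in that literature, and Lemma \ref{lem:pair} is a version of the formula for it in Theorem 1 of \citet{kcw}. Those duality theorems do not cover our problem. Here the prior is the distribution of views, which the platform chooses, which has no a priori bound, and which must respect the providers' incentive constraints.

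\subsubsection{Screening without Certification}

Under perfect certification the model reduces to \citet{mussa}. We describe verification as in \citet{green}, and the resulting incentive constraints resemble those of \citet{fiat}. The use of dual variables as virtual values in multidimensional problems follows \citet{cai}. Recent work on platforms screens creators and viewers \citep{chen} or sells bundles of content and advertising \citep{ichihashi}. \citet{bhm} combine screening with the design of buyers' information about their own values. In our model, the information goes to consumers, and their response determines what the screened providers receive.

\section{Model and preliminaries}

\paragraph{\emph{Content Providers.}}
A unit mass of providers is divided into finitely many \emph{groups}. Group $k$ has mass $m_k>0$ and \emph{quality} $q_k\in[0,1]$, the probability that its content is good. At least one quality is positive. We call providers of quality one \emph{good} and providers of quality zero \emph{bad}. Values in group $k$ follow an arbitrary distribution $F_k$ with compact support $\Theta_k\subseteq[0,\bar\theta]$. A provider knows its \emph{type} $\omega=(k,\theta)$ and earns $\theta$ each time its content is read. We write $\E$ for the expectation over types and drop the group subscript inside expectations.

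\paragraph{\emph{Verification.}}
A reflexive and transitive relation $k\to j$ says that providers in group $k$ can pass as members of group $j$. Quality is observed if $k\to j$ only for $j=k$, and completely hidden if $k\to j$ always. A noisy signal that is known to the provider corresponds to groups indexed by signal and quality, with $k\to j$ when the signals agree. The relation need not be symmetric.

\paragraph{\emph{Platform Costs.}}
Giving $v$ views to a provider in group $k$ costs $\gamma v+c_k(v)$, where $\gamma>0$. Each group is of one of two kinds. In a \emph{standard} group, $c_k$ is strictly convex and differentiable, with $c_k(0)=c_k'(0)=0$ and $c_k'(v)\to\infty$ as $v\to\infty$. A standard group may have any quality. A group of \emph{bots} has quality zero, a single value $\beta_k$, and $c_k\equiv0$. BDM's model has observed quality, one standard group of good providers, and one group of bots with value one.

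\paragraph{\emph{Consumers.}}
Content that is believed to be good with probability $\lambda$ is read with probability $A(\lambda)$. The \emph{attention function} $A$ is continuous and strictly increasing on $[0,1]$ and differentiable on $(0,1)$, with $A(0)=0$ and $A(1)=1$. We identify a \emph{certificate} with the belief it induces, and we ignore certificate zero, which attracts no attention.

\paragraph{\emph{Platform Pricing.}}
The platform assigns to each type, measurably, a price $P(\omega)\in\R$ and a finite measure $\mu_\omega$ on $(0,1]$ that records its views under each certificate. The provider's total \emph{views} and \emph{attention} are
\[
V(\omega)=\mu_\omega((0,1]),\qquad X(\omega)=\int A(\lambda)\,\mu_\omega(d\lambda).
\]
We require $\E V<\infty$. A provider is \emph{served} if $V>0$, and its \emph{effective certificate} is then $\Lambda=A^{-1}(X/V)$. If all of its views carry a single certificate, as is the case for good providers in BDM, then $\Lambda$ is that certificate.

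The pair $(\mu,P)$ is a \emph{mechanism} if
\begin{gather}
\theta X(k,\theta)-P(k,\theta)\ \ge\ \max\{\theta X(j,\theta')-P(j,\theta'),0\}
\quad\text{for } k\to j,\ \theta\in\Theta_k,\ \theta'\in\Theta_j,\label{eq:IC}\\
\E\int_S(q-\lambda)\,\mu_\omega(d\lambda)=0\quad\text{for all Borel } S\subseteq(0,1].\label{eq:bayes}
\end{gather}
Condition \eqref{eq:IC} gives incentive compatibility and individual rationality. As usual, indifferent providers report truthfully. Condition \eqref{eq:bayes} says that consumers' beliefs are correct. An \emph{optimal} mechanism maximizes the profit
\[
\Pi=\E[P-\gamma V-c(V)].
\]
By \eqref{eq:IC}, $X$ and $P$ are nondecreasing in $\theta$ within each group, and hence bounded. We impose \eqref{eq:IC} on all types. Properties of optimal mechanisms are stated up to a null set of types.

\subsection{An Upper Bound on the Platform's Profit}

A \emph{price of credibility} is a Borel function $t:(0,1]\to\R$. Given $t$, define the return on a view under certificate $\lambda$ for a provider in group $k$ with virtual value $y$ by
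\[
R_k(y,\lambda)=yA(\lambda)+t(\lambda)(q_k-\lambda)-\gamma .
\]
Optimizing first the certificate and then the number of views gives
\[
R_k^*(y)=\sup_{\lambda\in(0,1]}R_k(y,\lambda),\qquad
\pi_k(y)=\sup_{v\ge0}\{R_k^*(y)v-c_k(v)\},
\]
with $\pi_k=\infty$ if $R_k^*=\infty$. The function $R_k^*$ is either identically infinite or is convex, nondecreasing and 1-Lipschitz.

A bounded Borel function $\psi$ of the type is an \emph{admissible virtual value} if $\E P\le\E[\psi X]$ for every pair $(X,P)$ with $X\ge0$ that satisfies \eqref{eq:IC}. Admissibility does not depend on the attention function, the qualities or the costs. Let
\[
D(t,\psi)=\sum_k m_k\int\pi_k(\psi(k,\theta))\,dF_k(\theta).
\]
The functional $D$ is convex, and so is the set of admissible $\psi$.

\begin{restatable}{lemma}{weaklemma}\label{lem:weak}
Let $\psi$ be admissible and $D(t,\psi)<\infty$. Every mechanism satisfies $\Pi\le D(t,\psi)$, with equality if and only if
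\begin{enumerate}
\item[(a)] $\E P=\E[\psi X]$;
\item[(b)] $\mu_\omega$ is concentrated on the maximizers of $R_k(\psi(\omega),\cdot)$; and
\item[(c)] $V(\omega)$ maximizes $R_k^*(\psi(\omega))v-c_k(v)$ over $v\geq 0$.
\end{enumerate}
\end{restatable}

In a standard group, condition (c) reads
\begin{equation}\label{eq:views}
V(\omega)=c_k'^{-1}\big(\max\{R_k^*(\psi(\omega)),0\}\big).
\end{equation}

\section{Benchmarks}

Our two main theorems need no further assumptions. The benchmarks and some later results use the following one.

\medskip\noindent\textbf{Assumption O.} Quality is observed. In each standard group, $\Theta_k$ is an interval, $F_k$ has a density $f_k$ that is continuous and positive on its interior, and $\phi_k(\theta)=\theta-(1-F_k(\theta))/f_k(\theta)$ is bounded.
\medskip

Let $\bar\phi_k$ be the ironed virtual value, with $\bar\phi_k=\beta_k$ for bots. A standard group is \emph{regular} if $\phi_k$ is strictly increasing, in which case $\bar\phi_k=\phi_k$. We use the following facts from \citet{myerson}. The function $\bar\phi_k$ is nondecreasing and is constant on each ironing interval. Under \eqref{eq:IC},
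\begin{equation}\label{eq:myerson}
\int P\,dF_k\le\int\phi_kX\,dF_k\le\int\bar\phi_kX\,dF_k .
\end{equation}
Every bounded nondecreasing $X\ge0$ has incentive compatible and individually rational prices, the \emph{envelope prices}, that make the first inequality an equality. The second is an equality exactly when $X$ is constant on each ironing interval. In particular, $\bar\phi$ is admissible.

\subsection{Enforced Perfect Certification}

Suppose that Assumption O holds and that content from group $k$ must carry the accurate certificate $q_k$. Bad providers are then not served. Each remaining group poses the problem of \citet{mussa} and receives
\[
V^0(k,\theta)=c_k'^{-1}\big(\max\{\bar\phi_k(\theta)A(q_k)-\gamma,0\}\big).
\]

\subsection{Identical Bad Providers}\label{sec:bdm}

Suppose that Assumption O holds with one group $g$ of good providers and one group $b$ of bots with value $\beta$. Take $\psi=\bar\phi$ and $t(\lambda)=(\beta A(\lambda)-\gamma)/\lambda$. Then $R_b(\beta,\cdot)\equiv0$ and
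\begin{equation}\label{eq:bdm}
R_g(y,\lambda)=\Big(y+\beta\,\frac{1-\lambda}{\lambda}\Big)A(\lambda)-\frac{\gamma}{\lambda},
\end{equation}
which tends to $-\infty$ as $\lambda\downarrow0$. Give each good provider the largest maximizer of $R_g(\bar\phi_g(\theta),\cdot)$ and the views \eqref{eq:views}. Both are nondecreasing functions of $\bar\phi_g(\theta)$, so envelope prices can be charged. Give the bots the views that \eqref{eq:bayes} requires, and charge them their full value. Conditions (a)--(c) hold, so this mechanism is optimal. With $\beta=1$ and regular values, this is Proposition 4 of BDM.

\section{Certification and steering under private information}

\subsection{The Optimal Mechanism}

In the last benchmark, $t$ and $\psi$ could be guessed. Our first result shows that suitable $t$ and $\psi$ always exist.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
An optimal mechanism exists, and its profit equals the minimum of $D(t,\psi)$ over prices of credibility $t$ and admissible virtual values $\psi$. The minimum is attained with $t\ge0$. For any minimizer $(t,\psi)$, a mechanism is optimal if and only if it satisfies conditions \textup{(a)--(c)} of Lemma \ref{lem:weak}.
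\end{restatable}

The difficulty is that the two constraints interact. Changing one provider's views changes the quality of its certificates. This changes the attention that other providers receive and can upset their incentives. The proof avoids the feedback by holding attention fixed and letting views adjust. It repairs any shortfall in a certificate's quality by giving every provider the same small amount of free attention, which has no effect on incentives, and directing part of the highest-quality providers' share to that certificate.

The characterization determines the shape of the mechanism.

\begin{restatable}{theorem}{shapetheorem}\label{thm:shape}
In every optimal mechanism, the following hold within each standard group $k$.
\begin{enumerate}
\item[(i)] Views $V$ are nondecreasing in $\theta$ and are the same in all optimal mechanisms. Among served providers, the effective certificate $\Lambda$ is nondecreasing in $\theta$.
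\item[(ii)] Suppose $0<V(\omega)<V(\omega')$, and let $\lambda$ and $\lambda'$ be the certificates on independently drawn views of $\omega$ and $\omega'$. Almost surely, either $\lambda<\lambda'$ or $\lambda=\lambda'=q_k$.
\item[(iii)] A served provider receives a single certificate, the same in all optimal mechanisms, unless a positive mass of its group receives exactly as many views as it does.
\end{enumerate}
\end{restatable}

Part (ii) says that two members of a group who buy different numbers of views never share an inaccurate certificate. It rests on the following identity, which equates the price of credibility with the virtual revenue gained by marginally improving a certificate.

\begin{restatable}{lemma}{pairlemma}\label{lem:pair}
Suppose that $q_j<\lambda<q_k$ and that $\lambda$ maximizes both $R_k(y,\cdot)$ and $R_j(y',\cdot)$. Then
\[
t(\lambda)=A'(\lambda)\,[\,wy+(1-w)y'\,],\qquad\text{where } w=\frac{\lambda-q_j}{q_k-q_j}.
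\]
\end{restatable}

\subsection{Observed Quality}

When quality is observed, the virtual value is the familiar one, and only $t$ remains to be found.

\begin{restatable}{proposition}{observedprop}\label{prop:observed}
Under Assumption O, the minimum in Theorem \ref{thm:main} is attained with $\psi=\bar\phi$. In a regular group $k$, each served provider receives a single certificate, the unique maximizer of $R_k(\phi_k(\theta),\cdot)$. Among the served providers of such a group, $V$ is strictly increasing, and $\Lambda$ is strictly increasing except where it equals $q_k$.
\end{restatable}

In Section \ref{sec:bdm}, one certificate per good provider was enough even without regularity. This changes once bad providers have private values. An ironed interval of good providers cannot all use one inaccurate certificate, because they would have to share it with bad providers of different values.

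\begin{restatable}{proposition}{splitprop}\label{prop:split}
Let Assumption O hold with $A(\lambda)=\lambda$ and two standard groups of equal mass, one good and one bad, each with $c(v)=v^2/2$. Suppose that $F_g$ has an ironing interval on which $\bar\phi_g\le\gamma$ and that $F_b$ is uniform on $[0,N]$. For all large $N$, no optimal mechanism gives each served good provider a single certificate.
\end{restatable}

\subsubsection*{Linear Attention}

Let $A(\lambda)=\lambda$. Suppose that a good provider with virtual value $\psi_g$ shares a certificate $\lambda<1$ with a bad provider who has virtual value $\psi_b$ and receives $V_b>0$ views. Lemma \ref{lem:pair} gives $t(\lambda)=\lambda\psi_g+(1-\lambda)\psi_b$, and condition (c) gives $\gamma+c_b'(V_b)=\lambda(\psi_b-t(\lambda))$. Hence $\psi_b>\psi_g$ and
\[
\lambda=\sqrt{\frac{\gamma+c_b'(V_b)}{\psi_b-\psi_g}}.
\]
This holds under any verification relation. BDM's formula $\sqrt{\gamma/(1-\phi)}$ is the case of observed bots with value one.

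For a fully solved example, let quality be observed and let $\gamma<1$. Take equal masses of good and bad providers with a common standard cost $c$. Index providers by $u\in[0,1]$, with density $2u$ among the good and $2(1-u)$ among the bad, and let their values be
\[
\theta_g(u)=\frac13+\frac{4u^2}{3(1+u)},\qquad \theta_b(u)=\frac{2+4u}{3}.
\]
The virtual values are $2u-1$ and $2u$. With $t(\lambda)=\lambda$, the return is $2u\lambda-\lambda^2-\gamma$ in both groups. Conditions (b) and (c) therefore assign to index $u$ the certificate $u$ and $c'^{-1}(\max\{u^2-\gamma,0\})$ views. A fraction $u$ of the providers with index $u$ are good, so \eqref{eq:bayes} holds. With envelope prices, the mechanism is optimal by Lemma \ref{lem:weak}. The certificate reveals the sum of quality and virtual value, a pattern that \citet{dk} study for a fixed prior.

\subsection{Comparison to Perfect Certification}

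Total \emph{engagement} is $\E[qX]$, the amount of good content that is read. BDM show that it is proportional to consumer welfare when $A$ is a power function. Their calculation is made certificate by certificate, so it applies here as well.

For a regular group, let $G$ be the distribution function of the virtual value, $[\underline y,\bar y]$ its support, and $\widehat G$ its least concave majorant on that interval. The relevant condition is
\begin{equation}\label{eq:C}
G(y)=\widehat G(y)\quad\text{for all } y\in[\underline y,\bar y]\text{ with } y>0. \tag{C}
\end{equation}
It holds if $G$ is concave, which means that marginal revenue is convex in the mass of providers served. Uniform and truncated exponential values have this property.

\begin{restatable}{theorem}{welfaretheorem}\label{thm:welfare}
Suppose that Assumption O holds and that all standard groups are regular.
\begin{enumerate}
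\item[(i)] An optimal mechanism gives every provider at least as many views as enforced perfect certification does.
\item[(ii)] Suppose that each group of positive quality satisfies \eqref{eq:C} and contains a positive mass of providers whom the optimal mechanism does not serve. Then enforced perfect certification weakly lowers engagement. It does so strictly if it lowers profit and $G$ is strictly concave in each of these groups.
\item[(iii)] Let $F$ be a regular distribution that violates \eqref{eq:C}. There is an instance of the model of Section \ref{sec:bdm} with $F_g=F$ in which a positive mass of good providers is not served and enforced perfect certification strictly raises engagement.
\end{enumerate}
\end{restatable}

To see why the shape of $G$ matters, let $\Delta(y)\ge0$ be the amount by which regulation reduces $\pi_k(y)$. By the envelope theorem, the provider's attention falls by $\Delta'(y)$. If $\Delta$ vanishes at the bottom, the integral of these losses from $\underline y$ up to any point is nonnegative. Their average is then nonnegative whenever low virtual values are more common than high ones.

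For example, take BDM's model with linear attention and values uniform on $[0,1]$. Regulation lowers engagement per good provider by $(\Delta(1)-\Delta(-1))/2$. The highest type is certified perfectly, so $\Delta(1)=0$. The lowest type is served exactly when $\gamma<1/8$. Regulation therefore leaves engagement unchanged if $\gamma\ge1/8$ and raises it otherwise. The latter case shows that part (ii) needs its exclusion hypothesis.

\section{Extension: Bots that Impersonate Good Providers}

Hidden quality can also lead to a closed form. Return to Section \ref{sec:bdm}, and let good values have a continuous positive density $f$ on $[0,\bar\theta]$, where $\bar\theta\ge\beta$. Suppose now that bots can pass as good providers, but not conversely.

\begin{restatable}{proposition}{botprop}\label{prop:bots}
When bots can impersonate good providers, the allocation of Section \ref{sec:bdm} is optimal once $\bar\phi_g$ is replaced by the ironed version of
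\[
\phi_g(\theta)-\frac{m_b}{m_g}\,\frac{\mathbf 1\{\theta<\beta\}}{f(\theta)}.
\]
Good providers pay envelope prices, and each bot keeps the rent $\int_0^\beta X(g,\theta)\,d\theta$.
\end{restatable}

With uniform values no ironing is needed. Impersonation then leaves the allocation of good providers with $\theta\ge\beta$ unchanged. All other good providers receive weakly fewer views and weakly worse certificates, because their contracts determine the rent of the bots.

\section{Conclusion}

We have shown that BDM's description of the optimal sale of views and certificates does not depend on the platform knowing who is bad or what bad providers would pay. The platform still chooses certificates to maximize a return per view, and both instruments still rise with value. What changes is that the price of credibility is endogenous and that bunched providers may need several certificates.

Two limits remain. We assume finitely many groups, and the proof of Theorem \ref{thm:main} uses a positive mass of providers of the highest quality. Outside the cases solved above, $t$ and $\psi$ are given by a convex program and not by a formula. It would also be useful to know how Theorem \ref{thm:welfare} changes when the regulator can impose only the accuracy that an imperfectly informed platform is able to deliver.

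\appendix

\section{Omitted proofs}

\weaklemma*

\begin{proof}
Since $\pi_k\ge0$ and $D<\infty$, each $R_k^*$ is finite. Thus $t(\lambda)(q_k-\lambda)\le R_k^*(0)+\gamma$ is bounded above. By \eqref{eq:bayes}, $\E\int_{\{|t|\le n\}}t(\lambda)(q-\lambda)\,d\mu_\omega=0$ for every $n$. The positive part of the integrand is integrable because $\E V<\infty$, so monotone convergence gives $\E\int t(\lambda)(q-\lambda)\,d\mu_\omega=0$. Therefore
\[
\Pi\le\E[\psi X-\gamma V-c(V)]
=\E\Big[\int R(\psi,\lambda)\,d\mu_\omega-c(V)\Big]
\le\E[R^*(\psi)V-c(V)]\le D(t,\psi).
\]
The three inequalities are equalities exactly under (a), (b) and (c), respectively.
\end{proof}

\subsection*{Preparation for Theorem \ref{thm:main}}

Write $C_k(v)=\gamma v+c_k(v)$. A \emph{plan} is a pair $(\mu,P)$ with $\E V<\infty$ that satisfies \eqref{eq:IC}. Its \emph{balance} is the signed measure
\[
Z(S)=\E\int_S(q-\lambda)\,\mu_\omega(d\lambda),
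\]
and the plan is \emph{conservative} if $Z\ge0$. Plans form a convex cone, as do conservative plans, and profit is concave on them. We often describe a plan by its attention measures $\xi_\omega(d\lambda)=A(\lambda)\mu_\omega(d\lambda)$. A plan is conservative exactly when its \emph{weighted balance} $A(\lambda)Z(d\lambda)=\E[(q-\lambda)\xi_\omega(d\lambda)]$ is nonnegative.

Let $\bar q=\max_kq_k$ and $\lambda_*=\E q/2\in(0,\bar q)$. Fix one group of quality $\bar q$, the \emph{top group}, and let $\bar m$ be its mass. Given $0<\lambda_0\le\lambda_*$ and a probability measure $\zeta$ on $[\lambda_0,1]$, define the \emph{free plan} $\cF_\zeta$ as follows. All prices are zero. The attention measure is $\frac12(\delta_{\lambda_*}+\zeta)$ in the top group and $\delta_{\lambda_*}$ elsewhere, where $\delta$ denotes a point mass. Then $X\equiv1$, so \eqref{eq:IC} holds, and $V\le1/A(\lambda_0)$. Because $\bar m\bar q\le\E q=2\lambda_*$, its weighted balance is
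\begin{equation}\label{eq:free}
\Big(\lambda_*-\frac{\bar m}{2}(\bar q-\lambda_*)\Big)\delta_{\lambda_*}+\frac{\bar m}{2}(\bar q-\lambda)\zeta(d\lambda)
\ \ge\ \frac{\bar m}{2}(\bar q-\lambda)\zeta(d\lambda).
\end{equation}

\begin{lemma}\label{lem:relabel}
For every conservative plan there is a mechanism with the same $(X,P)$ and weakly fewer views for every type.
\end{lemma}

\begin{proof}
Let $\ell$ be the density of the measure $\E[q\xi_\omega]$ with respect to $\E[\xi_\omega]$. Since the plan is conservative, we can choose a version with $\lambda\le\ell(\lambda)\le1$ for every $\lambda$. Replace each $\xi_\omega$ by its image under $\ell$. Attention is unchanged, and views become $\int d\xi_\omega/A(\ell(\lambda))\le V(\omega)$. The new weighted balance of a set $S$ is $\E\int_{\ell^{-1}(S)}(q-\ell(\lambda))\,d\xi_\omega=0$.
\end{proof}

\begin{lemma}\label{lem:cap}
If $(X,P)$ satisfies \eqref{eq:IC} and $M>0$, there are prices $P'\ge P-\bar\theta(X-M)^+$ such that $(\min\{X,M\},P')$ satisfies \eqref{eq:IC}.
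\end{lemma}

\begin{proof}
For $z\ge0$, let $U_k(z)$ be the supremum of $0$ and of $zX(j,\theta')-P(j,\theta')$ over $k\to j$ and $\theta'\in\Theta_j$. By \eqref{eq:IC}, $U_k(\theta)$ is the payoff of type $(k,\theta)$, and $X(k,\theta)$ is a subgradient of $U_k$ at $\theta$. By transitivity, $U_k\ge U_j$ when $k\to j$. Put
\[
W_k(z)=\inf_{0\le s\le z}\{U_k(s)+M(z-s)\}.
\]
Then $0\le W_k\le U_k$, and $W_k\ge W_j$ when $k\to j$.

We claim that $X'=\min\{X,M\}$ is a subgradient of $W_k$ at each $\theta\in\Theta_k$. Write $x=X(k,\theta)$. If $x\le M$, then for $s\le z$,
\[
U_k(s)+M(z-s)\ge U_k(\theta)+x(z-\theta)\ge W_k(\theta)+x(z-\theta).
\]
If $x>M$, then $U_k(s)-Ms\ge U_k(\theta)-M\theta$ for $s\ge\theta$. Hence $W_k(\theta)-M\theta=\inf_{s\ge0}\{U_k(s)-Ms\}\le W_k(z)-Mz$ for all $z$. This proves the claim.

Set $P'=\theta X'-W_k(\theta)$. A type $(k,\theta)$ that reports $(j,\theta')$ with $k\to j$ obtains
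\[
W_j(\theta')+(\theta-\theta')X'(j,\theta')\le W_j(\theta)\le W_k(\theta),
\]
so \eqref{eq:IC} holds. The bound on $P'$ follows from $W_k\le U_k$.
\end{proof}

\begin{lemma}\label{lem:exist}
Some mechanism with bounded views maximizes profit over all conservative plans.
\end{lemma}

\begin{proof}
The empty plan earns zero, so it suffices to consider conservative plans with profit $\Pi\ge0$.

\emph{Step 1: Bounds.} Choose $\eta\in(0,1)$ with $\bar\theta A(\eta)\le\gamma/2$. Then $\bar\theta A(\lambda)\le\gamma/2+\bar\theta\lambda/\eta$ for all $\lambda$. A conservative plan has $P\le\bar\theta X$ and $\E\int\lambda\,d\mu_\omega\le\E[qV]$. Hence
\[
\Pi+\frac\gamma2\,\E V\le B:=\E\sup_{v\ge0}\{\bar\theta qv/\eta-c(v)\}<\infty .
\]
In particular $\Pi\le B$, and bots have $X\le M_0:=2B/(\gamma\min_km_k)$.

We will use the following consequence of concavity. Suppose that a free plan $\cF$ costs at most $\kappa$ and that a plan $\cQ$ earns at least $\Pi+\varepsilon(B+\kappa)$, where $\varepsilon\geq0$. Then
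\begin{equation}\label{eq:mix}
\frac{\cQ+\varepsilon\cF}{1+\varepsilon}\quad\text{earns at least}\quad\frac{\Pi+\varepsilon B}{1+\varepsilon}\ge\Pi .
\end{equation}
Write $\kappa(\lambda)=\E\,C(1/A(\lambda))$.

\emph{Step 2: Removing low certificates.} Fix $\lambda_0\in(0,\lambda_*)$ with
\[
\gamma\big(1/A(\lambda_0)-1/A(\lambda_*)\big)\ge B+\kappa(\lambda_*).
\]
Let $\varepsilon=\E\,\xi_\omega((0,\lambda_0))$, and let $\cQ$ move all attention on $(0,\lambda_0)$ to $\lambda_*$. This leaves $(X,P)$ unchanged and saves at least $\varepsilon(B+\kappa(\lambda_*))$ in costs. It lowers the weighted balance at $\lambda_*$ by at most $\varepsilon\lambda_*$. The free plan with $\zeta=\delta_{\lambda_*}$ has weighted balance $\lambda_*\delta_{\lambda_*}$ and cost $\kappa(\lambda_*)$. So the mixture \eqref{eq:mix} is conservative, earns at least $\Pi$, and uses only certificates in $[\lambda_0,1]$.

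\emph{Step 3: Capping attention.} Fix $M\ge\max\{1,M_0\}$ such that, in every standard group,
\[
C_k'(M)-\bar\theta\ge 2(B+\kappa(\lambda_0))/\bar m .
\]
Start from a plan produced by Step 2, and let $e=\E(X-M)^+$. Let $\cQ$ multiply $\mu_\omega$ by $M/X(\omega)$ wherever $X(\omega)>M$ and charge the prices of Lemma \ref{lem:cap}. No bot has $X>M$. Since $V\ge X$, each affected provider loses at least $X-M$ views and keeps at least $M$. Profit therefore rises by at least $\varepsilon(B+\kappa(\lambda_0))$, where now $\varepsilon=2e/\bar m$.

If $e=0$, then $\cQ$ is conservative and we keep it. Otherwise, write the aggregate attention measure that was removed as $e\zeta$, with $\zeta$ a probability measure. The weighted balance has fallen by at most $e(\bar q-\lambda)\zeta(d\lambda)$, and by \eqref{eq:free} adding $\varepsilon\cF_\zeta$ restores it. The mixture \eqref{eq:mix} is thus conservative and earns at least as much as the plan we started from. It has $X\le M$ and certificates in $[\lambda_0,1]$, so $V\le M/A(\lambda_0)$.

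\emph{Step 4: Taking a limit.} The constants $\lambda_0$ and $M$ do not depend on the plan. So there is a maximizing sequence $(\mu^n,P^n)$ with these bounds. Its prices are uniformly bounded, since they are at most $\bar\theta M$, vary by at most $\bar\theta M$ within a group, and have nonnegative mean. By Helly's theorem, along a subsequence the monotone functions $(X^n,P^n)$ converge at every type to a pair $(X,P)$. This pair satisfies \eqref{eq:IC}.

Along a further subsequence, the joint measures of types and certificates converge weakly, as they are bounded measures on a compact space. Their type marginals have densities $V^n\le M/A(\lambda_0)$. The limit therefore disintegrates into measures $\mu_\omega$ whose masses obey the same bound, and its balance is nonnegative. For continuous $h$, the functions $\omega\mapsto\int h\,d\mu^n_\omega$ are uniformly bounded and converge to $\int h\,d\mu_\omega$ against continuous test functions, hence weakly in $L^2$.

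Taking $h=A$ shows that $\int A\,d\mu_\omega=X(\omega)$ almost everywhere. On the exceptional null set, put $\mu_\omega=X(\omega)\delta_1$. Taking $h=1$ and using $C(V^n)\ge C(V)+C'(V)(V^n-V)$ gives $\liminf\E\,C(V^n)\ge\E\,C(V)$. Thus $(\mu,P)$ maximizes profit over conservative plans. Lemma \ref{lem:relabel} turns it into a mechanism.
\end{proof}

\maintheorem*

\begin{proof}
Let $(\mu^*,P^*)$ be the mechanism of Lemma \ref{lem:exist}, with views $V^*$ and profit $\Pi^*$. By Lemma \ref{lem:weak}, it suffices to find $t\ge0$ and an admissible $\psi$ with $D(t,\psi)\le\Pi^*$.

\emph{Step 1: Linearizing costs.} Let $p=C'(V^*)$. Then $\gamma\le p\le\bar p$ for some finite $\bar p$. Adding $\varepsilon$ times a conservative plan to $(\mu^*,P^*)$ cannot raise profit. Differentiating at $\varepsilon=0$ gives
\begin{equation}\label{eq:lin}
\E[P-pV]\le0\quad\text{for every conservative plan with bounded views.}
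\end{equation}
Scaling $(\mu^*,P^*)$ up or down cannot raise profit either, so $\E P^*=\E[pV^*]$.

\emph{Step 2: Prices on a dense set.} Let $L_1\subseteq L_2\subseteq\cdots$ be finite subsets of $(0,\bar q)$ that contain $\lambda_*$ and whose union $L$ is dense in $(0,\bar q)$. Plans that use only certificates in $L_n$ form a convex set and have bounded views. On this set, by \eqref{eq:lin}, the linear functional $\E[P-pV]$ has maximum zero subject to the finitely many linear constraints $Z(\{\lambda\})\ge0$, $\lambda\in L_n$. By \eqref{eq:free}, the free plan with $\zeta$ uniform on $L_n$ satisfies all the constraints strictly. The Lagrange multiplier theorem for convex programs with a strictly feasible point \citep[Section 8.3]{luenberger} gives $t_n:L_n\to\R_+$ with
\begin{equation}\label{eq:mult}
\E[P-pV]+\sum_{\lambda}t_n(\lambda)Z(\{\lambda\})\le0
\end{equation}
for every plan with certificates in $L_n$, conservative or not.

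Apply \eqref{eq:mult} to the free plan with $\zeta=\delta_\lambda$, $\lambda\in L_n$. This plan is conservative, with $Z(\{\lambda\})\ge\bar m(\bar q-\lambda)/(2A(\lambda))$ and $V\le1/A(\min\{\lambda,\lambda_*\})$. Hence
\[
t_n(\lambda)(\bar q-\lambda)\le T:=\frac{2\bar p}{\bar mA(\lambda_*)} .
\]
A diagonal subsequence of $(t_n)$ converges pointwise on $L$ to some $\tau\ge0$ that obeys the same bound. Inequality \eqref{eq:mult} holds with $\tau$ in place of $t_n$ for every plan whose certificates lie in a finite subset of $L$.

\emph{Step 3: The virtual value.} For $\lambda\in L$, put
\[
h(\omega,\lambda)=\frac{p(\omega)-\tau(\lambda)(q_k-\lambda)}{A(\lambda)} .
\]
Choose $H>0$ with $h(\cdot,\lambda_*)\le H$, and then $\lambda_1\in(0,\lambda_*)$ with $HA(\lambda_1)\le\gamma$. Let $L'=L\cap[\lambda_1,\bar q)$ and
\[
\psi(\omega)=\inf_{\lambda\in L'}h(\omega,\lambda).
\]
Then $\psi$ is Borel and $-T/A(\lambda_1)\le\psi\le H$.

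Let $(X,P)$ satisfy \eqref{eq:IC}, with $X\ge0$. Deliver the attention $X(\omega)$ under the smallest certificate that minimizes $h(\omega,\cdot)$ on $L_n\cap L'$. For this plan, \eqref{eq:mult} with $\tau$ reads $\E P\le\E[X\min_{L_n\cap L'}h]$. Dominated convergence gives $\E P\le\E[\psi X]$, so $\psi$ is admissible.

\emph{Step 4: Prices for all certificates.} We define $t\ge0$ so that
\begin{equation}\label{eq:dualfeas}
\psi(\omega)A(\lambda)+t(\lambda)(q_k-\lambda)\le p(\omega)\quad\text{for all $\omega$ and all $\lambda\in(0,1]$.}
\end{equation}
By the definition of $\psi$, this inequality holds on $L'$ with $\tau$ in place of $t$. For $\lambda\in[\lambda_1,\bar q)$, let
\[
t(\lambda)=\lim_{r\downarrow0}\ \inf\{\tau(\lambda'):\lambda'\in L',\ |\lambda'-\lambda|<r\}.
\]
This function is finite and lower semicontinuous. Each $t(\lambda)$ is the limit of $\tau$ along a sequence in $L'$ that tends to $\lambda$, so \eqref{eq:dualfeas} holds at $\lambda$ by continuity of $A$.

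For $\lambda<\lambda_1$ let $t(\lambda)=0$, which suffices because $HA(\lambda_1)\le\gamma\le p$. For $\lambda>\bar q$ let $t(\lambda)=H/(\lambda-\bar q)$. Finally, choose $t(\bar q)\ge0$ so that $t(\bar q)(\bar q-q_k)\ge H$ for every group with $q_k<\bar q$. For groups with $q_k=\bar q$, inequality \eqref{eq:dualfeas} at $\bar q$ follows by letting $\lambda\uparrow\bar q$ and using $t\ge0$.

Inequality \eqref{eq:dualfeas} says that $R_k^*(\psi)\le c_k'(V^*)$. Hence $\pi_k(\psi)\le c_k'(V^*)V^*-c_k(V^*)$, and
\[
D(t,\psi)\le\E[pV^*-C(V^*)]=\E[P^*-C(V^*)]=\Pi^*. \qedhere
\]
\end{proof}

\pairlemma*

\begin{proof}
For $\ell\in(q_j,q_k)$, let $w(\ell)=(\ell-q_j)/(q_k-q_j)$ and
\[
J(\ell)=w(\ell)\big[R_k^*(y)+\gamma-yA(\ell)\big]+(1-w(\ell))\big[R_j^*(y')+\gamma-y'A(\ell)\big].
\]
The two brackets are at least $t(\ell)(q_k-\ell)$ and $t(\ell)(q_j-\ell)$, with equality at $\ell=\lambda$. The weighted sum of these lower bounds is zero. So $J\ge0=J(\lambda)$, and
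\[
0=J'(\lambda)=t(\lambda)-A'(\lambda)[wy+(1-w)y'].\qedhere
\]
\end{proof}

\shapetheorem*

\begin{proof}
Fix a minimizer $(t,\psi)$, and discard the null set on which (b) or (c) fails. If $\lambda$ maximizes $R_k(y,\cdot)$, then $A(\lambda)$ is a subgradient of $R_k^*$ at $y$. Hence, for $y<y'$, every maximizer at $y$ is at most every maximizer at $y'$.

(i) By \eqref{eq:views}, $V$ is a nondecreasing function of $\psi$ and is the same in all optimal mechanisms. Consider two types in group $k$ with values $\theta<\theta'$, and use primes for the second. If $V>V'$, then $\psi>\psi'$. The first type would then have more views and weakly better certificates, so $X>X'$, contradicting \eqref{eq:IC}. Thus $V\le V'$. If $0<V<V'$, then $\psi<\psi'$ and so $\Lambda\le\Lambda'$. If $0<V=V'$, then $\Lambda\le\Lambda'$ follows from $X\le X'$.

(ii) Let $S_0$ be the set of certificates $\lambda\ne q_k$ that maximize $R_k(y,\cdot)$ for two distinct $y$. For each of them, $R_k^*$ is affine with slope $A(\lambda)$ on a nondegenerate interval. So $S_0$ is countable. Since $V(\omega)<V(\omega')$ implies $\psi(\omega)<\psi(\omega')$, it suffices to show that group $k$ has no mass of views at any $\lambda\in S_0$.

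Suppose that it does. By \eqref{eq:bayes}, so does a group $j$ whose quality lies strictly on the other side of $\lambda$. Fix a provider in group $j$ that uses $\lambda$. Applying Lemma \ref{lem:pair} to this provider and to each of the two values of $y$ gives $A'(\lambda)=0$, and hence $t(\lambda)=0$. Now take a provider that uses $\lambda$ in whichever of the two groups has quality $q>\lambda$. That group is standard, so \eqref{eq:views} gives $\psi A(\lambda)-\gamma=R^*(\psi)>0$. Then $\psi>0$, and the accurate certificate yields $\psi A(q)-\gamma>R^*(\psi)$, a contradiction.

(iii) The convex function $R_k^*$ is differentiable outside a countable set $Y$. If $\psi(\omega)\notin Y$, then $R_k(\psi(\omega),\cdot)$ has at most one maximizer. For each $y\in Y$, the providers of group $k$ with $\psi=y$ all have the same number of views, and they form either a null set or a set of positive mass. The null sets among these have a null union.
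\end{proof}

\observedprop*

\begin{proof}
Let $(t,\psi)$ be a minimizer and $k$ a standard group. The function $\pi_k$ is finite, convex and nondecreasing. Let $Y(\theta)$ be its right derivative at $\bar\phi_k(\theta)$. Then $Y$ is bounded, nonnegative, nondecreasing, and constant on ironing intervals. Offer the attention $Y$ at envelope prices to group $k$, and nothing to other groups. Admissibility and \eqref{eq:myerson} give $\int\bar\phi_kY\,dF_k\le\int\psi Y\,dF_k$. By convexity,
\[
\int\pi_k(\psi)\,dF_k\ge\int\pi_k(\bar\phi_k)\,dF_k+\int(\psi-\bar\phi_k)Y\,dF_k\ge\int\pi_k(\bar\phi_k)\,dF_k .
\]
For bots, admissibility gives $\psi\ge\beta_k$, so $\pi_k(\psi)\ge\pi_k(\beta_k)$. Hence $D(t,\bar\phi)\le D(t,\psi)$, and $(t,\bar\phi)$ is a minimizer.

In a regular group the virtual value has no atoms, so $R_k^*$ is differentiable at $\phi_k(\theta)$ for almost every $\theta$. For served providers, the maximizer is then unique and the derivative is $A(\Lambda)>0$. By convexity and \eqref{eq:views}, their views are strictly increasing. Theorem \ref{thm:shape}(ii) gives the claim about $\Lambda$.
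\end{proof}

\splitprop*

\begin{proof}
Take a minimizer $(t,\bar\phi)$. Let $\underline y$ and $\bar y$ be the infimum and supremum of $\bar\phi_g$, and let $N$ exceed all good values.

We first show that all good providers are served when $N$ is large. Otherwise $R_g^*(\underline y)\le0$. Since $R_g^*$ is 1-Lipschitz, good providers then have $V\le\bar y-\underline y$. Linear attention and \eqref{eq:bayes} give $\E X=\E[qV]$, so profit is at most $N(\bar y-\underline y)$. On the other hand, $R_g(\underline y,\frac12)\le0$ gives $t(\frac12)\le2\gamma-\underline y$, so $R_b^*(y)\ge(y+\underline y)/2-2\gamma$. A quarter of the bad providers have virtual value at least $N/2$. For large $N$,
\[
D(t,\bar\phi)\ge\frac1{16}\Big(\frac N4+\frac{\underline y}{2}-2\gamma\Big)^2>N(\bar y-\underline y),
\]
which contradicts Theorem \ref{thm:main}.

On the ironing interval, $V$ is therefore a positive constant. By (a) and \eqref{eq:myerson}, $X$ is constant there too. If these providers had single certificates, they would all have the same one, $\lambda$. We have $\lambda\ne1$ because $R_g(\bar\phi_g,1)=\bar\phi_g-\gamma\le0<R_g^*(\bar\phi_g)$. By \eqref{eq:bayes}, a positive mass of bad providers would also use $\lambda$. This contradicts Proposition \ref{prop:observed}.
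\end{proof}

\welfaretheorem*

\begin{proof}
Take a minimizer $(t,\bar\phi)$.

(i) We have $R_k^*(y)\ge R_k(y,q_k)=yA(q_k)-\gamma$ whenever $q_k>0$. Now apply \eqref{eq:views}. Bad providers receive no views under perfect certification.

(ii) Fix a group of positive quality and drop its subscript. Let $\pi^0(y)=\max_{v\ge0}\{(yA(q)-\gamma)v-c(v)\}$, so that $0\le\pi^0\le\pi$. By (b) and (c), for every $y$,
\[
\pi(y)\ge\int R(y,\lambda)\,d\mu_\omega-c(V)=\pi(\phi)+(y-\phi)X .
\]
Since $G$ has no atoms, $X=\pi'(\phi)$ almost everywhere. In the same way, attention under perfect certification is $X^0=(\pi^0)'(\phi)$.

Let $\nu$ and $\nu^0$ be the second derivatives of the convex functions $\pi$ and $\pi^0$, regarded as measures. By the exclusion hypothesis, both functions vanish to the left of some point above $\underline y$. Thus both measures are concentrated on $(\underline y,\infty)$, and $\pi(y)=\int(y-z)^+\nu(dz)$, and likewise for $\pi^0$. Moreover, $\nu^0$ is concentrated on $[\gamma,\infty)$.

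Extend $G$ and $\widehat G$ by one above $\bar y$. Then $1-\widehat G$ is convex and vanishes from $\bar y$ on. So $1-\widehat G(z)=\int(y-z)^+\sigma(dy)$ for $z>\underline y$, where $\sigma$ is a nonnegative measure on $(\underline y,\bar y]$. By Tonelli's theorem,
\begin{align*}
\int X\,dF=\int(1-G)\,d\nu&\ge\int(1-\widehat G)\,d\nu=\int\pi\,d\sigma\\
&\ge\int\pi^0\,d\sigma=\int(1-\widehat G)\,d\nu^0=\int(1-G)\,d\nu^0=\int X^0\,dF,
\end{align*}
where the second-to-last equality uses \eqref{eq:C}. Summing with weights $m_kq_k$ gives the weak inequality.

If $G$ is strictly concave, then $\sigma$ has full support, and the inequality for the group is strict unless $\pi=\pi^0$ on $[\underline y,\bar y]$. Suppose that this equality holds in every group of positive quality. These groups then have $V=V^0$ and $X=X^0$, so their single certificates are accurate. By \eqref{eq:bayes}, bad providers are not served. The regulation then does not lower profit.

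(iii) Since $G$ is continuous and violates \eqref{eq:C}, there are $\underline y<y_0<y_1<y_2\le\bar y$ and $a\in(0,1)$ such that
\begin{equation}\label{eq:chord}
y_1=ay_0+(1-a)y_2>0,\qquad G(y_1)<aG(y_0)+(1-a)G(y_2).
\end{equation}
Set $\gamma=y_1$, and define $\beta$ by $\beta a-\gamma=(1-a)y_2$. For large $n$, let $c_n(v)=v^n/n$, and let $A_n$ be a smooth attention function with
\[
A_n(\tfrac12-\tfrac1n)=\tfrac1n,\qquad A_n(\tfrac12)=a,\qquad A_n(1-\tfrac1n)=a+\tfrac1n .
\]
Use the minimizer of Section \ref{sec:bdm}, and index the functions of the good group by $n$. Fix $y$. The return \eqref{eq:bdm} equals $r(\lambda,A_n(\lambda))$, where
\[
r(\lambda,\alpha)=y\alpha+\frac{1-\lambda}{\lambda}(\beta\alpha-\gamma)-\gamma .
\]
For $\lambda\le\frac12-\frac1n$ and $n>\beta/\gamma$, the return is at most $|y|/n-\gamma$. The rest of the graph of $A_n$ converges to the staircase with corners $(\frac12,0)$, $(\frac12,a)$, $(1,a)$ and $(1,1)$. The function $r$ is continuous near the staircase and monotone along each of its segments. Its values at the corners are
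\[
-2\gamma,\qquad a(y-y_0),\qquad ay-\gamma,\qquad y-y_1 .
\]
The third is smaller than the second, and the second and fourth corners lie on every graph. Hence
\[
\max\{R_n^*(y),-\gamma\}\to\max\{-\gamma,\ a(y-y_0),\ y-y_1\}.
\]
The limit is negative for $y<y_0$, so a positive mass of good providers is not served when $n$ is large.

Since $\max_{v\ge0}\{sv-v^n/n\}\to s^+$ locally uniformly in $s$,
\[
\pi_n(y)\to a(y-y_0)^++(1-a)(y-y_2)^+,\qquad \pi_n^0(y)\to(y-y_1)^+ .
\]
These functions are convex and converge on all of $\R$. Their derivatives are therefore locally uniformly bounded and converge away from the kinks of the limits. By dominated convergence, engagement per good provider tends to $1-aG(y_0)-(1-a)G(y_2)$ in the optimal mechanism and to $1-G(y_1)$ under perfect certification. By \eqref{eq:chord}, the latter is strictly larger.
\end{proof}

\botprop*

\begin{proof}
Under \eqref{eq:IC}, a good provider with value $\beta$ obtains at least $\int_0^\beta X(g,\theta)\,d\theta$, and a bot can take the same contract. Therefore
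\[
\E P\le m_g\int\phi_g(\theta)X(g,\theta)\,dF_g+m_b\Big(\beta X(b,\beta)-\int_0^\beta X(g,\theta)\,d\theta\Big).
\]
Let $\psi$ equal $\beta$ for bots, and for good providers let it be the ironed version of the function in the statement. The second inequality in \eqref{eq:myerson} and its equality condition hold for the ironing of any bounded function. So $\psi$ is admissible.

The proposed allocation is a nondecreasing function of $\psi$ for good providers. With the stated prices, it satisfies \eqref{eq:IC}, \eqref{eq:bayes} and (a). With $t(\lambda)=(\beta A(\lambda)-\gamma)/\lambda$, it satisfies (b) and (c) as in Section \ref{sec:bdm}. Lemma \ref{lem:weak} completes the proof.
\end{proof}

\end{document}
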